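\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Phase Slippage Transport in Quantum Hall Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho predicted that opposite dc fields in the two layers of a $\nu=1/m$
quantum Hall ferromagnet drive an oscillating current with a quantized
time average, and conjectured the values of the two topological
constants involved. We prove that the constants have these values, and
show by an exact solution that they miss most of the counterflow. For a
hard-core bilayer with one skyrmion on a torus, we obtain the currents
at every instant from the free energy of a classical plasma, for all
$m$, all particle numbers and all initial ground states. For many
particles the waveform is independent of $m$ and has a logarithmic peak
at each phase slip. The time average is quantized for generic field
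directions. Its counterflow part exceeds the predicted one by a factor
of twice the number of flux quanta.
\end{abstract}
\maketitle

Bilayer electron systems at total filling $\nu=1$ show a quantized Hall
drag and an almost dissipationless counterflow\cite{expt}. Both are
understood by regarding the $(mmm)$ state ($\nu=1/m$, $m$ odd) as a
ferromagnet of the layer pseudo-spin\cite{theory}. Much less is known
about the response to dc fields
${\bf E}_\uparrow=-{\bf E}_\downarrow={\bf E}_-$ that are left on.
Ho\cite{Ho} argued that the pseudo-spin texture must then slip
periodically, and that the currents oscillate about the averages
\begin{align}
\overline{{\bf J}_\uparrow+{\bf J}_\downarrow}
 &=n_A\,\nu\,\frac{e^2}{h}\,\hat{\bf B}\times{\bf E}_-,\nonumber\\
\overline{{\bf J}_\uparrow-{\bf J}_\downarrow}
 &=n_B\,\frac{\nu}{2}\,\frac{e^2}{h}\,\hat{\bf B}\times{\bf E}_- .
\label{Ho}
\end{align}
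He identified $n_A$ and $n_B$ with two spacetime integrals of the
texture, found $n_A=0$, $n_B=1$ for several trial motions, and left the
general case open. Later work has treated vortex motion
phenomenologically\cite{Huse}, and has computed flux averaged
conductances numerically\cite{Sheng} or as Chern classes\cite{Chern}.
The Chern class calculations assume a positive definite coupling matrix,
which the $(mmm)$ state lacks. To our knowledge, the time dependent
current has not been derived exactly from any microscopic Hamiltonian.

Here we derive it for the model whose ground states are spanned by Ho's
trial wavefunctions. The singular coupling matrix is no obstacle once
the sample holds a skyrmion, as it does in Ho's own example. Ground
states at different layer fluxes are then related by translating the
two layers independently, and the equation of motion can be integrated.
We also prove Ho's conjecture on the two integrals. His trial motion
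turns out to be exact, but his counterflow current does not.

Consider $N=N_\uparrow+N_\downarrow$ electrons ($N_\mu\geq1$) on an
$L_x\times L_y$ torus of area $\Sigma$, with no tunneling. There are
$N_\phi=mN+k$ flux quanta, so that $k\geq1$ is the number of skyrmions
and $\nu=N/N_\phi$. The Hamiltonian is
\begin{equation}
H=UH_0+W .
\end{equation}
Here $H_0\geq0$ is the kinetic energy above the lowest Landau level plus
the hard-core repulsion\cite{hardcore}. Its zero modes are the lowest
level states that vanish at least as $(z_i-z_j)^m$ whenever two
electrons meet, whatever their layers. $W$ is any integrable, translation
invariant pair potential projected onto the lowest level. It may depend
on the layers, as the Coulomb potential does. The system starts in a
zero mode, and we let $U\to\infty$ at fixed $N$ and fixed uniform
fields. Currents are averaged over the sample. Their convergence means
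that of the charge transported in any fixed time interval, and long time
averages are taken afterwards.

Our main result is for $k=1$. We identify vectors with complex numbers,
put $\epsilon_\uparrow=-\epsilon_\downarrow=1$, and write $\epsilon_i$
for the sign of the layer of electron $i$. Let $-\ln g$ be the periodic
Coulomb potential of zero mean,
$\nabla^2\ln g=4\pi[\delta({\bf r})-1/\Sigma]$, and define
\begin{equation}
Z(R)=\int\prod_i d^2z_i\,g(z_i-\epsilon_iR/2)\prod_{i<j}g(z_i-z_j)^m .
\label{Z}
\end{equation}
The skyrmion consists of two merons, which are the points where one of
the layers is empty. Their separation $R$ moves uniformly,
\begin{equation}
\dot{\bf R}=(e\Sigma/h)\,\hat{\bf z}\times
({\bf E}_\uparrow-{\bf E}_\downarrow),
\label{Rdot}
\end{equation}
and a phase slip occurs whenever they meet. {\em For every initial zero
mode, the currents at time $t$ are}
\begin{align}
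{\bf J}_\mu&=\frac{e}{h}\,\hat{\bf B}\times\Big[e\sum_{\mu'}
 s_{\mu\mu'}(R)\,{\bf E}_{\mu'}+\epsilon_\mu\nabla{\cal E}(R)\Big],
\label{J}\\
s_{\mu\mu'}&=N_\mu\delta_{\mu\mu'}-\frac{mN_\mu N_{\mu'}}{N_\phi}
 +\epsilon_\mu\epsilon_{\mu'}\frac{\Sigma}{4\pi}\nabla^2\ln Z(R),
\label{s}
\end{align}
where $R=R(t)$, and ${\cal E}(R)$ is the mean of the pair potential $W$
in the plasma (\ref{Z}). No screening hypothesis or gradient expansion
is involved.

Both $\ln Z$ and ${\cal E}$ are smooth and periodic. For ${\bf E}_-$
along $x$ the currents therefore have the Josephson period $T_o=h/eV$,
where $V=2E_-L_x$. If $\dot{\bf R}$ is not parallel to a period of the
torus, $R$ covers the torus uniformly\cite{Weyl}, and the derivative
terms in eqs.(\ref{J}) and (\ref{s}) average to zero. For balanced
layers, $N_\uparrow=N_\downarrow$, the averages then have the form
(\ref{Ho}) with
\begin{equation}
n_A=0,\qquad n_B=2N_\phi .
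\label{nB}
\end{equation}

We can also evaluate the waveform. For balanced layers the field induced
part of ${\bf J}_\uparrow-{\bf J}_\downarrow$ is
$S(R)(e^2/h)\hat{\bf B}\times{\bf E}_-$, with
$S=N+(\Sigma/\pi)\nabla^2\ln Z$. Let $g_\pm=g(z\mp R/2)$,
$\ell_3=(g_+-g_-)/(g_++g_-)$ and $\gamma=\partial_z\ln(g_+g_-)$. {\em As
$N\to\infty$ at fixed $m$ and fixed shape of the torus,}
\begin{equation}
\frac{S}{N}=\frac{1}{4\pi}\int d^2z\,(1-\ell_3^2)\,|\gamma|^2
 +O\Big(\frac{\ln N}{\sqrt N}\Big),
\label{wave}
\end{equation}
{\em uniformly as long as $R$ stays a fixed fraction of the sample away
from a phase slip.} The leading term, which we call ${\cal G}(R)$, does
not contain $m$\cite{lumps}. It grows as $2\ln(1/|R|)$ when $R\to0$,
since $\gamma\simeq2/z$ and $\ell_3\simeq0$ for $|R|\ll|z|\ll L_x,L_y$.
Ho's geometry corresponds to $L_x\gg L_y$, with ${\bf E}_-$ along $x$
and $R(0)=0$. With $\alpha=\pi t/T_o$, we then find
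\begin{equation}
{\cal G}=\frac{\pi L_x}{3L_y}-1-(1+\sec^2\alpha)\ln|\sin\alpha|
 +O\Big(\frac{L_y}{L_x}\Big).
\label{closed}
\end{equation}
The mean of this curve is $\pi L_x/3L_y+\ln2$. We shall see that
$S\geq0$, so by Fatou's lemma this mean bounds the average of $S/N$ from
below at large $N$. It exceeds the quantized value 1. Thus in Ho's
geometry the average is {\em not} quantized, and the condition on the
field direction in eq.(\ref{nB}) cannot be dropped.

Before deriving these results, we settle the conjecture. Ho's integers
are defined on a cut $x_a<x<x_b$, over the period $0<t<2T_o$ of the
texture, by
\begin{align}
-4\pi n_A&=\int dx\,dt\;\hat\ell\cdot\partial_x\hat\ell\times
 \partial_t\hat\ell,\nonumber\\
-2\pi n_B&=\int dx\,dt\;(\partial_x\hat\ell\times\partial_t\hat\ell)_3 ,
\end{align}
where $\hat\ell$ is the direction of a smooth, periodic unit spinor
$\zeta$. His Josephson conditions make $\zeta$ constant at $x_a$ and, up
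to constant phases, equal to
$(e^{i\pi t/T_o},e^{-i\pi t/T_o})/\sqrt2$ at $x_b$. The integrands are
the curls of $-2i\zeta^\dagger d\zeta$ and
$(\ell_1d\ell_2-\ell_2d\ell_1)/2$. In Stokes' theorem the two time edges
cancel and $x_a$ contributes nothing. At $x_b$ the first form vanishes
and the second equals $-\pi\,dt/T_o$. Hence $n_A=0$ and $n_B=1$ for every
such texture.

The second integral, however, is not the whole counterflow. The layer
polarization is $\rho\ell_3$, with $\rho$ the density. Ho's current
accounts for the change of $(\rho-\rho_0)\ell_3$, where $\rho_0$ is the
background density, but not for that of $\rho_0\ell_3$. Without
tunneling, the latter must also be carried by currents within the
layers. To find them we need the Hamiltonian.

We set the magnetic length to one, take $\hat{\bf B}=-\hat{\bf z}$, and
put $\kappa=\pi/\Sigma=1/(2N_\phi)$. The fields are introduced by adding
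$2i\hbar\kappa\xi_\mu$ to the momentum $p_x+ip_y$ in layer $\mu$. Then
\begin{equation}
\dot\xi_\mu=\frac{ie\Sigma}{h}E_\mu,\qquad
J_\mu=-\frac{2ie}{h}\Big\langle\frac{\partial H}{\partial\xi^*_\mu}
\Big\rangle ,
\label{xi}
\end{equation}
and $R\equiv\xi_\uparrow-\xi_\downarrow$ obeys eq.(\ref{Rdot}). For
$L=L_x$ or $iL_y$, the shift $z_i\to z_i+L$ multiplies the wavefunction
by $(-1)^{N_\phi}e^{(L^*z_i-Lz_i^*)/4}$. Let $\sigma$ be the odd entire
function with simple zeros on the period lattice and
$\sigma(z+L)=-e^{\kappa L^*(z+L/2)}\sigma(z)$\cite{sigma}, normalized so
that $g=|\sigma|^2e^{-\kappa|z|^2}$. The zero modes are precisely
\begin{equation}
\Psi=\phi(z)\prod_{i<j}\sigma(z_i-z_j)^m
 \prod_i e^{\kappa\xi_iz_i^*-|z_i|^2/4},
\label{Psi}
\end{equation}
where $\phi$ is entire, is symmetric within each layer, and under
$z_i\to z_i+L$ is multiplied by
\begin{equation}
(-1)^{k+m}\exp\big\{\kappa L^*[(Mz)_i-\xi_i+(k+m)L/2]\big\}.
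\label{bc}
\end{equation}
Here $M$ is the $N\times N$ matrix $M_{ij}=k\delta_{ij}+m$.

For $k\geq1$ this matrix has the inverse $(\delta_{ij}-m/N_\phi)/k$. The
vector $a=M^{-1}\xi$ is constant within each layer, with
$a_\uparrow-a_\downarrow=R/k$. By eq.(\ref{bc}), $\phi(z)$ is a solution
at $\xi=0$ if and only if $\phi(z-a)$ is a solution at $\xi$. One
solution at $\xi=0$ is $\sigma(\sum z_i)^m\prod\sigma(z_i)^k$. The number
$D$ of zero modes is thus positive and independent of $\xi$. A basis
$\phi_\beta$ at $\xi=0$ gives a basis $\Psi_\beta$ that is analytic in
$\xi$. Using
$N_\phi\sum|z_i|^2=z^\dagger Mz+m\sum_{i<j}|z_i-z_j|^2$ and shifting $z$
by $a$, we find the overlaps
\begin{align}
G_{\beta\beta'}={}&e^{\kappa\xi^\dagger M^{-1}\xi}\int d^{2N}\!z\;
 \phi_\beta^*\phi_{\beta'}\,e^{-\kappa z^\dagger Mz}\nonumber\\
&\times\prod_{i<j}g(z_i-z_j+a_i-a_j)^m .
\label{G}
\end{align}
The integral is a periodic function of $R/k$. The matrix of $W$ is given
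by the same expression with the pair potential inserted.

Next we turn to the dynamics. Let $P=1-Q$ project onto the zero modes.
Since $D$ is constant, $P$ is smooth in $\xi$, and $H_0$ has a gap at
fixed $N$. On a bounded time interval the adiabatic theorem gives
$\langle H_0\rangle=O(U^{-2})$, and hence
$Q\psi=O(U^{-1})$\cite{adiabatic}. The projected state then obeys
\begin{equation}
i\hbar\,P\,\frac{d(P\psi)}{dt}=PWP\psi+O(U^{-1}).
\label{motion}
\end{equation}
The current needs more care, because its operator is of order $U$. Let
$\partial$ be a derivative with respect to a component of $\xi$, and let
$K=[\partial P,P]$. Differentiating $H_0P=0$ gives
$\partial H_0=[K,H_0]+Q(\partial H_0)Q$. The last term contributes
$O(U^{-1})$ to $\langle\partial H\rangle$, and the Schr\"odinger equation
turns the rest into
\[
i\hbar\frac{d\langle K\rangle}{dt}
 +\big\langle\partial W+[W,K]-i\hbar\dot K\big\rangle .
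\]
As $PKP=0$, the first term integrates to $O(U^{-1})$. In the second we
may replace $\psi$ by $P\psi$. We have
$P(\partial W+[W,K])P=P\,\partial(PWP)\,P$ and
$P\dot KP=P[\partial P,\dot P]P$. In the limit, therefore,
\begin{equation}
\langle\partial H\rangle=\big\langle\partial(PWP)
 -i\hbar[\partial P,\dot P]\big\rangle .
\label{current}
\end{equation}
Write $\partial_\mu=\partial/\partial\xi_\mu$ and
$\partial^*_\mu=\partial/\partial\xi^*_\mu$. Analyticity of $\Psi_\beta$
implies $(\partial^*_\mu P)P=0=P\,\partial_\mu P$. Hence
$P[\partial^*_\mu P,\partial^*_{\mu'}P]P=0$, and
\begin{align}
&\langle\Psi_\beta|[\partial^*_\mu P,\partial_{\mu'}P]|\Psi_{\beta'}\rangle
 =\langle\partial_\mu\Psi_\beta|Q|\partial_{\mu'}\Psi_{\beta'}\rangle
 \nonumber\\
&\qquad=(\partial^*_\mu\partial_{\mu'}G
 -\partial^*_\mu G\,G^{-1}\partial_{\mu'}G)_{\beta\beta'} .
\label{curv}
\end{align}

Now let $k=1$. The solutions of eq.(\ref{bc}) are theta functions. Even
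with no symmetry imposed, there are only $\det M=N_\phi$ independent
ones\cite{theta}. The magnetic translations
\[
\phi(z)\to e^{\tau^*\sum z_i/2-N|\tau|^2/4}\,
 \phi(z_1-\tau,\dots,z_N-\tau),
\]
with $\tau=L_x/N_\phi$ and $\tau=iL_y/N_\phi$, preserve the symmetric
solutions at $\xi=0$. They commute up to the phase
$e^{\pm2\pi iN/N_\phi}$. Since $N$ and $N_\phi=mN+1$ are coprime, taking
determinants shows that the dimension of any invariant subspace is a
multiple of $N_\phi$. Thus $D=N_\phi$, and the translations act
irreducibly.

These translations leave the integral in eq.(\ref{G}) invariant, with or
without its second line, because that line contains only differences of
coordinates. Choose the $\phi_\beta$ orthonormal when the second line is
omitted. By Schur's lemma, $G$ is a multiple of the unit matrix, and so
is the matrix of $W$. The multiple can be computed with any of the
solutions
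\begin{equation}
\phi_b=\sigma\Big(\sum_iz_i+b/m\Big)^m\prod_i\sigma(z_i-b).
\label{phib}
\end{equation}
For these, $|\phi_b|^2e^{-\kappa z^\dagger Mz}$ is proportional to
$g(\sum z_i+b/m)^m\prod g(z_i-b)$. After the shift $z_i\to z_i+b$, the
parameter $b$ appears only in $g(\sum z_i+N_\phi b/m)^m$. Averaging over
$b$ makes this factor a constant, both in eq.(\ref{G}) and in the norm of
$\phi_b$. What remains is $Z(R)$. We have shown that
\begin{equation}
G\propto e^{\kappa\xi^\dagger M^{-1}\xi}\,Z(R)\,{\bf 1},\qquad
PWP={\cal E}(R)\,P .
\label{scalar}
\end{equation}
If we write $G=e^{\cal K}{\bf 1}$, the operator in eq.(\ref{curv}) is the
number $\partial^*_\mu\partial_{\mu'}{\cal K}=\kappa s_{\mu\mu'}$, with
$s$ as in eq.(\ref{s}). Eqs.(\ref{xi}) and (\ref{current}) then give
eq.(\ref{J}). As a check, $\sum_\mu s_{\mu\mu'}=N_{\mu'}/N_\phi$, which
is the free drift that translation invariance requires of the total
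current.

The state itself follows from eq.(\ref{motion}). Since
$\langle\Psi_\beta|\partial_\mu\Psi_{\beta'}\rangle
=\partial_\mu G_{\beta\beta'}$ is scalar, $\phi$ simply evolves into a
multiple of $\phi(z-a(t))$. For balanced layers with
$\xi_\uparrow=-\xi_\downarrow$ we have $a_\uparrow=-a_\downarrow=R/2$.
The solution (\ref{phib}) is then the fixed $N_\mu$ component of a
Laughlin state multiplied by the spinor
$(\sigma(z-b-R/2),\,\sigma(z-b+R/2))$. This is Ho's trial motion, adapted
to the torus. Each meron travels only $R/2$, so the texture has period
$2T_o$ although the sample averaged currents have period $T_o$.

To prove eq.(\ref{wave}), we rescale the torus to $\Sigma=1$, which
changes neither $S$ nor ${\cal G}$. Let $f=\partial_z\ln g$. The function
$g$ is smooth, and $\partial_z\partial_{z^*}g=g(|f|^2-\pi)$.
Differentiating eq.(\ref{Z}) twice therefore gives
\begin{equation}
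S=\frac{1}{\pi}{\rm Var}\,Y,\qquad
Y=\sum_i\epsilon_if(z_i-\epsilon_iR/2),
\label{var}
\end{equation}
where the variance is taken in the plasma (\ref{Z}). In particular
$S\geq0$. We shall show that the fluctuations of the positions are
negligible here, and that only those of the layer labels matter.

Let ${\cal H}=-\sum_{i\neq j}\ln g(z_i-z_j)$, and let
$\langle\cdots\rangle_0$ be the average with weight $e^{-m{\cal H}/2}$.
For a smooth function $\varphi$, put
$[\varphi]=\sum\varphi(z_i)-N\int\varphi$. If $\varphi$ is real and $N$
is large, then
\begin{equation}
1\leq\langle e^{[\varphi]}\rangle_0\leq N^C ,
\label{rigid}
\end{equation}
where $C$ denotes constants that depend only on $m$, the shape of the
torus and a few derivatives of $\varphi$. Such bounds are
known\cite{plasma}, and we include the short proof for the torus.

The lower bound is Jensen's inequality. For the upper bound, substitute
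$z_i\to z_i+{\bf u}(z_i)/N$ with ${\bf u}=\nabla\varphi/(4\pi m)$. Both
$[\varphi]$ and the logarithm of the Jacobian change by $O(1)$. The
logarithm of the weight changes by
$(m/2N)\sum_{i\neq j}\Gamma(z_i,z_j)+O(1)$, where
$\Gamma(z,w)=({\bf u}(z)-{\bf u}(w))\cdot\nabla\ln g(z-w)$. Since
$\int\Gamma(z,w)\,d^2w=-(\varphi(z)-\int\varphi)/m$, this change equals
\[
-[\varphi]+\frac{m}{2N}\iint_{z\neq w}\Gamma\,\rho'(z)\rho'(w)+O(1),
\]
with $\rho'=\sum_i\delta(z-z_i)-N$. The first term cancels the exponent
in eq.(\ref{rigid}). The double integral is at most
$C({\cal H}+CN\ln N)$ in modulus\cite{commutator}. Hence
$\langle e^{[\varphi]}\rangle_0\leq
N^C\langle e^{C{\cal H}/N}\rangle_0$. The last average is at most one by
H\"older's inequality, because
$\langle e^{m{\cal H}/2}\rangle_0=1/\!\int e^{-m{\cal H}/2}\leq1$.

Now draw the positions with weight $e^{-m{\cal H}/2}\prod_i(g_++g_-)$.
Put each electron in the upper layer ($I_i=1$) with probability
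$p=g_+/(g_++g_-)$, and otherwise in the lower one ($I_i=0$), with
probability $q=1-p$. Conditioned on $n\equiv\sum I_i=N/2$, this is the
plasma (\ref{Z}) up to a relabeling. Moreover
\[
Y=\sum_i\varphi_0(z_i)+X,\qquad X=\sum_i(I_i-p_i)\gamma_i ,
\]
with $\varphi_0=(\partial_zg_+-\partial_zg_-)/(g_++g_-)$. Away from a
phase slip $\ln(g_++g_-)$ is smooth. Applying both sides of
eq.(\ref{rigid}), we see that its upper bound also holds with the new
weight. The functions $\varphi_0$, $p$, $pq$, $pq\gamma$ and
$pq|\gamma|^2$ are smooth too. For all five we thus have
$[\varphi]=O(\ln N)$, except on a set of positions of probability
$O(N^{-4})$. The reflection $z\to-z$ shows that $\int p=1/2$ and
$\int pq\gamma=0$.

Fix positions outside the exceptional set, and impose $n=N/2$ by
integrating $e^{i\omega(n-N/2)}$ over $|\omega|\leq\pi$. Let
$c_i=q_i+p_ie^{i\omega}$, $\chi=e^{-i\omega N/2}\prod c_i$ and
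$v_i=p_iq_i(e^{i\omega}-1)/c_i$. Averaged over the labels, the products
of $e^{i\omega(n-N/2)}$ with $1$, $X$ and $|X|^2$ are respectively
$\chi$, $\chi\sum v_i\gamma_i$ and
\[
\chi\Big[\sum_ip_iq_i|\gamma_i|^2\,\frac{p_i+q_ie^{i\omega}}{c_i}
 +\sum_{i\neq j}v_iv_j\gamma_i\gamma_j^*\Big].
\]
We have $|c_i|^2=1-2p_iq_i(1-\cos\omega)$, and each term contains all
but at most two of the $c_i$. The range $|\omega|>N^{-1/2}\ln N$
therefore contributes less than any power of $N$.

In the remaining range, $\arg\chi=O(|\omega|\ln N+N|\omega|^3)$ tends to
zero. The probability of $n=N/2$ is then comparable to $\int|\chi|$,
which is of order $N^{-1/2}$. In the same range $\sum v_i\gamma_i$ and
$\sum v_i\gamma_i^*$ are $O(|\omega|\ln N+N\omega^2)=O(\ln^2N)$, and the
square bracket is $N\int pq|\gamma|^2+O(\sqrt N\ln N)$. These are
consequently the conditional mean of $X$ and of $|X|^2$. The exceptional
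positions contribute only $O(N^{-4}N^2N^{1/2})$ to the second moment of
$Y$. Adding $[\varphi_0]=O(\ln N)$ to $X$, we obtain
${\rm Var}\,Y=N\int pq|\gamma|^2+O(\sqrt N\ln N)$. Since
$4pq=1-\ell_3^2$, this is eq.(\ref{wave}).

For eq.(\ref{closed}), choose units with $L_y=2\pi$, so that
$R=2i\alpha$. Up to exponentially small terms,
$g\propto|\sinh(z/2)|^2e^{-x^2/L_x}$ for $|x|\leq L_x/2$, and
$\gamma=\sinh z/(\cosh z-\cos\alpha)-2x/L_x$. Far from the merons the
integrand of eq.(\ref{wave}) is $(1-2|x|/L_x)^2$, which gives the term
$L_x/6$. In the remainder we may drop $2x/L_x$ with an error $O(1/L_x)$,
leaving
\[
\frac{1}{4\pi}\int dx\,dy\,
\Big[\frac{\cosh^2x-\cos^2y}{(\cosh x-\cos\alpha\cos y)^2}-1\Big].
\]
Put $r=\cosh x/(\sinh^2x+\sin^2\alpha)^{1/2}$. The average of the
fraction over $y$ is $r^3-(r^3-2r+1)\sec^2\alpha$. The integrals
$\int(r-1)dx=-2\ln|\sin\alpha|$ and $\int(r^3-r)dx=2\cot^2\alpha$ then
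give eq.(\ref{closed}).

The same formulas give the time average at any doping, if the system
starts in the equal mixture $P/D$ of zero modes. Eq.(\ref{motion})
preserves this mixture. Taking the trace of eq.(\ref{curv}) replaces
${\cal K}$ by $D^{-1}\ln\det G$, while ${\cal E}$ becomes
$D^{-1}{\rm Tr}\,PW$. By eq.(\ref{G}), only the Gaussian factor of $G$
survives the time average for a generic field direction. The inverse of
the averaged tensor is then $m+k\delta_{\mu\mu'}/N_\mu$. The Hall drag
resistance stays exactly $mh/e^2$, and for balanced layers
\begin{equation}
n_A=0,\qquad n_B=\frac{2N_\phi}{k}=\frac{2}{1-m\nu}.
\end{equation}
This average is a Chern number of the kind studied in
ref.\cite{Chern}. Its size has the same origin as the Hall conductance
of bosons with a few mobile vortices\cite{bosons}. The electrons of each
layer move together with that layer's merons, so the counterflow counts
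electrons per meron rather than electrons per flux quantum.

Our solution has definite limits. We have taken $U\to\infty$ at fixed
$N$, and have not bounded the gap uniformly in $N$, so we do not know how
large $U$ must be in a big sample. Tunneling and disorder are left out.
At $k=0$ the matrix $M$ is singular and the method does not apply. For
$k\geq2$ we have evaluated the response of the mixture only, and the
waveform in an individual many-skyrmion state remains to be found.

\end{document}
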